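# Iterated traces without 2-dualizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Zvi–Nadler and Campbell–Ponto proved that the two iterated traces of a 2-cell $\alpha\colon fg\to gf$ agree when $f,g$ are endomorphisms of a 2-dualizable object. We remove the 2-dualizability hypothesis. It suffices that the source of $\alpha$ be smooth and its target proper, or that $\alpha$ factor through a smooth and proper 1-cell. We also compute both iterated traces by a third formula that involves no adjoints. This gives Lefschetz theorems over arbitrary dg algebras and ring spectra. Counterexamples show that neither smoothness nor properness can be omitted.

## 1. Introduction

Let $\mathcal B$ be a symmetric monoidal bicategory with unit $I$. Put $\mathcal V=\mathcal B(I,I)$, a symmetric monoidal category with unit $\mathbf 1$. Fix a dualizable (that is, 1-dualizable) object $A$, with $\mathrm{coev}\colon I\to A\otimes A^\vee$ and $\mathrm{ev}\colon A^\vee\otimes A\to I$. Each 1-cell $x\colon A\to A$ has a shadow $\langle x\rangle\in\mathcal V$, and there are cyclicity isomorphisms $\langle xy\rangle\cong\langle yx\rangle$.

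Let $f,g\colon A\to A$, with adjunctions $f\dashv r$ and $h\dashv g$. A 2-cell $\alpha\colon fg\to gf$ induces three endomorphisms:

$$
\begin{aligned}
u&\colon\ \langle g\rangle\to\langle rfg\rangle\xrightarrow{\alpha}\langle rgf\rangle\cong\langle gfr\rangle\to\langle g\rangle,\\
v&\colon\ \langle f\rangle\to\langle fgh\rangle\xrightarrow{\alpha}\langle gfh\rangle\cong\langle hgf\rangle\to\langle f\rangle,\\
w&\colon\ \langle fg\rangle\xrightarrow{\alpha}\langle gf\rangle\cong\langle fg\rangle .
\end{aligned}
$$

The maps $u$ and $v$ are the bicategorical traces of $\alpha$ with respect to $f$ and $g$.

### Previous results

Campbell and Ponto [CP, Theorem 1.1], building on Ben-Zvi and Nadler [BZN, Theorem 1.2], proved that

$$\operatorname{tr}(u)=\operatorname{tr}(v)\qquad\text{if $A$ is 2-dualizable.}$$

For smooth and proper dg categories this is Polishchuk's Lefschetz reciprocity [Po]. The case $g=1$ is the Lefschetz formula of Lunts [L] and Cisinski–Tabuada [CT]. Later work develops these ideas for Riemann–Roch pairings [CP2] and in 3-categories [GRV].

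I know of no version of the general theorem without 2-dualizability. The closest precedent is Shklyarov's Riemann–Roch theorem [Sh], which holds for all proper dg algebras. The hypothesis is restrictive: it excludes affine varieties of positive dimension, modular group algebras, and spherical group rings such as $\mathbb S[\Omega S^n]$.

### New results

We impose finiteness on 1-cells instead of on $A$.

**Definition.** A 1-cell $x\colon A\to A$ is *smooth* if $(x\otimes 1)\circ\mathrm{coev}$ has a right adjoint. It is *proper* if $\mathrm{ev}\circ(1\otimes x)$ has a right adjoint.

Thus $A$ is 2-dualizable exactly when $1_A$ is smooth and proper. For a dg algebra over a field, a bimodule is smooth when it is perfect as a bimodule. It is proper when its total homology is finite-dimensional.

In this generality $\langle f\rangle$ and $\langle g\rangle$ need not be dualizable, so we use traces in the sense of Stolz and Teichner [ST]. A *presentation* of a morphism $\varphi\colon X\to Y$ of $\mathcal V$ is a triple $\tilde\varphi=(Z,\iota,\pi)$ with

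$$\iota\colon\mathbf 1\to Y\otimes Z,\qquad \pi\colon Z\otimes X\to\mathbf 1,\qquad \varphi=(1\otimes\pi)(\iota\otimes1).$$

For $\psi\colon Y\to X$ put

$$T(\tilde\varphi,\psi)=\pi\circ\mathrm{sym}\circ(\psi\otimes 1)\circ\iota\ \in\operatorname{End}(\mathbf 1).$$

An endomorphism $\varphi$ *has trace* $\lambda$ if $\lambda=T(\tilde\varphi,\mathrm{id})$ for some presentation. An object is *finite* if its identity has a presentation.

Dualizable objects are finite, and the converse holds if idempotents split. An endomorphism of a finite object has exactly one trace, written $\operatorname{tr}$ (Lemma 1). For a dualizable object this is the usual trace. In graded vector spaces, "has trace $\lambda$" means "has finite rank and supertrace $\lambda$".

**Theorem A.** *Let $A$ be dualizable, let $f$ have a right adjoint and $g$ a left adjoint, and let $\alpha\colon fg\to gf$ be any 2-cell. Suppose that $fg$ is smooth and $gf$ is proper. Then $\langle fg\rangle$ is finite, and both $u$ and $v$ have trace $\operatorname{tr}(w)$. In particular, if $\langle f\rangle$ and $\langle g\rangle$ are dualizable, then*

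$$\operatorname{tr}(u)=\operatorname{tr}(w)=\operatorname{tr}(v).$$

By Lemma 3, the hypothesis holds whenever **one of $1_A,f,g$ is smooth and one of $1_A,f,g$ is proper**. Choosing $1_A$ both times gives the theorem of [BZN, CP].

The second theorem places the finiteness hypothesis on the 2-cell alone. Each of its conclusions needs at most one of the two adjoints.

**Theorem B.** *Let $A$ be dualizable and let $f,g\colon A\to A$ be arbitrary. Suppose that $\alpha$ factors as $fg\xrightarrow{a}W\xrightarrow{b}gf$ with $W$ smooth and proper. Then $\langle W\rangle$ is finite. Put*

$$\lambda=\operatorname{tr}\big(\langle W\rangle\xrightarrow{b}\langle gf\rangle\cong\langle fg\rangle\xrightarrow{a}\langle W\rangle\big).$$

*Then $w$ has trace $\lambda$. So does $u$ if $f$ has a right adjoint, and so does $v$ if $g$ has a left adjoint.*

Section 7 gives the resulting Lefschetz theorems. Section 8 shows that Theorem A fails if either of its two finiteness hypotheses is dropped, even when all three shadows are dualizable.

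As in [BZN, CP], the proof is guided by a decomposition of the torus into four handles. There the handles come from adjoints of $\mathrm{ev}$ and $\mathrm{coev}$, which we do not have. We build two handles from the source of $\alpha$ and two from its target. The proof itself is algebraic and does not use the cobordism hypothesis.

## 2. Traces without duals

The following facts are essentially in [ST].

**Lemma 1.** *Let $\tilde\varphi$ present $\varphi\colon X\to Y$.*

1. *For $Y\xrightarrow{t}X'\xrightarrow{s}X$, the map $t\varphi s$ has trace $T(\tilde\varphi,st)$.*
2. *If $\tilde\psi$ presents $\psi\colon Y\to X$, then $T(\tilde\varphi,\psi)=T(\tilde\psi,\varphi)$.*
3. *If $X$ is finite, each $\psi\colon X\to X$ has exactly one trace. It equals $T(\widetilde{\mathrm{id}},\psi)$ for every presentation of $\mathrm{id}_X$.*
4. *If $X$ is finite and $X\xrightarrow{t}X'\xrightarrow{s}X$, then $ts$ has trace $\operatorname{tr}(st)$.*

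*Proof.* For (1), use the presentation $(Z,(t\otimes1)\iota,\pi(1\otimes s))$.

For (2), write $\tilde\psi=(Z',\iota',\pi')$. Both sides equal

$$\mathbf 1\xrightarrow{\iota\otimes\iota'}Y\otimes Z\otimes X\otimes Z'\cong (Z\otimes X)\otimes(Z'\otimes Y)\xrightarrow{\pi\otimes\pi'}\mathbf 1.$$

In (3), existence follows from (1). Uniqueness follows from (2), since $T(\tilde\psi,\mathrm{id})=T(\widetilde{\mathrm{id}},\psi)$. Part (4) is (1) with $\varphi=\mathrm{id}_X$. ∎

## 3. A contraction calculus

We use two coherence theorems.

* In a free symmetric monoidal bicategory on a set of objects, every diagram of 2-cells commutes [GO, §1.3]. Consequently, tensor products of finite families are pseudofunctors that can be coherently reordered and regrouped [GO, §2.1].
* The two snake isomorphisms of a dualizable object can be chosen to satisfy the swallowtail identities [Ps, Theorem A]. These say that the two induced isomorphisms $(\mathrm{ev}\otimes\mathrm{ev})(1\otimes\mathrm{coev}\otimes1)\cong\mathrm{ev}$ agree, as do the two induced isomorphisms $(1\otimes\mathrm{ev}\otimes1)(\mathrm{coev}\otimes\mathrm{coev})\cong\mathrm{coev}$. We fix such a choice.

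### Networks

A *tensor* with finite sets $U,L$ of upper and lower indices is a 1-cell $I\to A^{\otimes U}\otimes(A^\vee)^{\otimes L}$. Morphisms of tensors are 2-cells.

A *network* is a finite family of tensors together with a partial matching of upper indices with lower indices. Matched pairs are called *wires*. The *value* of the network is the tensor obtained by tensoring the family and applying $\mathrm{ev}$ at each wire. We denote it by the usual repeated-index notation.

The value is jointly functorial in the tensors of the family. Evaluations at different wires lie in different tensor factors. Hence, by the first coherence theorem, the value is independent of orderings and can be computed by first evaluating any subnetwork. These identifications are natural, and they are compatible for nested and for disjoint subnetworks.

Write $\delta^i_j$ for the tensor $\mathrm{coev}$. If a wire joins a $\delta$ to another tensor, a snake isomorphism *deletes* that $\delta$ along the wire.

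**Lemma 2.** *In a network with no closed loop consisting only of $\delta$'s, all maximal sequences of deletions give the same isomorphism.*

*Proof.* Compare two possible first steps. If they involve different $\delta$'s and different wires, they commute by the interchange law. If they delete the same $\delta$ along its two wires, they agree by the first swallowtail identity. If they delete different $\delta$'s along the same wire, they agree by the second. Now induct on the number of $\delta$'s. ∎

No such loops occur below, so we insert and delete $\delta$'s freely.

### Words

A tensor defines a 1-cell between tensor products of copies of $A$ and $A^\vee$, by contracting chosen indices with the input factors. By the snake isomorphisms, this gives an equivalence onto each hom-category. It carries contraction to composition and products of $\delta$'s to identities, compatibly with the associativity and unit constraints just described.

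We therefore identify $x\colon A\to A$ with the tensor $x^i_j=(x\otimes1)\circ\mathrm{coev}$. Then

$$(xy)^i_k=x^i_jy^j_k,\qquad \langle x\rangle=x^i_i .$$

The shadows $\langle xy\rangle$ and $\langle yx\rangle$ are values of the same network. The resulting isomorphism inserts a snake, reorders, and deletes a snake, so it is the cyclicity isomorphism of [CP].

From now on, words inside brackets are cyclic words. Juxtaposition of brackets denotes the tensor product in $\mathcal V$. Numerical subscripts on $f,g,h,r$ only distinguish occurrences of the same letter.

### Moves

A morphism between the values of two networks with the same free indices can be applied inside any larger network. We call this a *move*. Functoriality of the value gives two rules.

* An identity between composites of moves remains valid inside a larger network.
* **Interchange:** moves applied to disjoint subnetworks commute.

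Lists of moves are written in the order in which they are performed.

### Mirror symmetry

Replacing $A$ by $A^\vee$ exchanges upper and lower indices. It turns $x$ into its transpose $x^\vee$ and reverses all words. It preserves the direction of 2-cells, the values of closed networks, smoothness and properness. It exchanges left and right adjoints.

In particular it turns $(f,g,\alpha)$ into $(g^\vee,f^\vee,\alpha^\vee)$. This exchanges $u$ with $v$ and preserves $w$.

## 4. Smooth and proper 1-cells

Throughout this section $P$ is smooth and $Q$ is proper.

**Lemma 3.** *If $\ell$ is a left adjoint and $\rho$ is a right adjoint, then $\ell P\rho$ is smooth and $\rho Q\ell$ is proper. Moreover, $PQ$ is a left adjoint.*

*Proof.* Put $p=(P\otimes1)\circ\mathrm{coev}$ and $q=\mathrm{ev}\circ(1\otimes Q)$. The three claims say that

$$(\ell\otimes\rho^\vee)\circ p,\qquad q\circ(\rho^\vee\otimes\ell),\qquad (1\otimes q)\circ(p\otimes1)$$

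are left adjoints. Each is a composite of tensor products of left adjoints. ∎

It follows that if $1_A$ is smooth, then every proper 1-cell is a left adjoint, and hence smooth. Likewise, if $1_A$ is proper, then every smooth 1-cell is proper.

### The four handles

The right adjoints of $p$ and $q$ correspond to tensors $\bar P$ and $\bar Q$, each with one upper and one lower index. The units and counits become

$$\beta\colon\mathbf 1\to\langle\bar PP\rangle,\qquad \mu\colon P^i_j\bar P^k_l\to\delta^i_l\delta^k_j,$$

$$\nu\colon\delta^i_l\delta^k_j\to Q^i_j\bar Q^k_l,\qquad \omega\colon\langle Q\bar Q\rangle\to\mathbf 1 .$$

To show where $\nu$ is applied, we mark its $\delta^i_l$ by $\bullet$ and its $\delta^k_j$ by $\diamond$. On pieces of words, the two middle moves are

$$\mu\colon(xPy,\ z\bar Pt)\mapsto(xt,\ zy),\qquad \nu\colon(x\bullet t,\ z\diamond y)\mapsto(xQy,\ z\bar Qt).$$

So each of them can merge two cyclic words or split one:

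$$
\begin{aligned}
\mu&\colon\langle xP\rangle\langle\bar Py\rangle\to\langle xy\rangle, &\qquad \mu&\colon\langle\bar PxPy\rangle\to\langle x\rangle\langle y\rangle,\\
\nu&\colon\langle x\bullet\rangle\langle y\diamond\rangle\to\langle xQy\bar Q\rangle, & \nu&\colon\langle x\bullet y\diamond\rangle\to\langle xQ\rangle\langle y\bar Q\rangle .
\end{aligned}
$$

The triangle identities on $p$ and $q$ say that the following composites are identities:

$$P\xrightarrow{\beta}P\,\langle\bar PP\rangle\xrightarrow{\mu}P,\tag{C1}$$

$$\bullet\, Q\,\diamond\xrightarrow{\nu}Q\,\langle Q\bar Q\rangle\xrightarrow{\omega}Q.\tag{C2}$$

In (C1), $\mu$ is applied to the original copy of $P$.

**Lemma 4.** *Let $X,Y,y,z$ be words, and let $\sigma\colon P\to yYz$ and $\tau\colon zXy\to Q$ be 2-cells. Then the map*

$$\langle XP\rangle\xrightarrow{\sigma}\langle XyYz\rangle=\langle YzXy\rangle\xrightarrow{\tau}\langle YQ\rangle$$

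*has a presentation with $Z=\langle\bar Py\bar Qz\rangle$ and*

$$
\begin{aligned}
\iota&\colon\ \mathbf 1\xrightarrow{\beta}\langle\bar PP\rangle\xrightarrow{\sigma}\langle\bar Py\diamond Y\bullet z\rangle\xrightarrow{\nu}\langle YQ\rangle\langle\bar Py\bar Qz\rangle,\\
\pi&\colon\ \langle\bar Py\bar Qz\rangle\langle XP\rangle\xrightarrow{\mu}\langle zXy\bar Q\rangle\xrightarrow{\tau}\langle Q\bar Q\rangle\xrightarrow{\omega}\mathbf 1 .
\end{aligned}
$$

*Proof.* The map $(1\otimes\pi)(\iota\otimes1)$ is the sequence $\beta,\sigma,\nu,\mu,\tau,\omega$. The move $\mu$ involves only $\bar P$ and the input copy of $P$, so it can be performed directly after $\beta$. These two moves then cancel by (C1).

After $\sigma$ we have $\langle Y\bullet zXy\,\diamond\rangle$. Here $\tau$ is disjoint from the marks, so it can precede $\nu$. Then $\nu,\omega$ cancel by (C2), leaving $\sigma,\tau$. ∎

### Weak adjoints

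A *weak right adjoint* of $f$ is a 1-cell $r$ with $\eta\colon1\to rf$ and $\epsilon\colon fr\to1$ such that

$$(\epsilon f)(f\eta)=\mathrm{id}_f.\tag{F}$$

A *weak left adjoint* of $g$ is a 1-cell $h$ with $\eta'\colon1\to gh$ and $\epsilon'\colon hg\to1$ such that

$$(g\epsilon')(\eta'g)=\mathrm{id}_g.\tag{G}$$

Mirror symmetry exchanges these two notions. In each case the other triangle composite is idempotent. It is standard that splitting it, when possible, gives a genuine adjoint.

**Lemma 5.** *If $W$ is smooth and proper, then $\langle W\rangle$ is finite and $W$ has a weak right adjoint.*

*Proof.* Take $P=Q=W$. Apply Lemma 4 with $y=W$, with $X,Y,z$ empty, and with $\sigma,\tau$ identities. This presents the identity of $\langle W\rangle$.

Put $R=\bar QW\bar P$ and define

$$1=\diamond\xrightarrow{\beta}\diamond\,\langle\bar P\bullet W\rangle\xrightarrow{\nu}\bar QW\bar PQ=RW,$$

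$$WR=P\bar QW\bar P\xrightarrow{\mu}\langle\bar QW\rangle\,1\xrightarrow{\omega}1 .$$

The composite $W\to WRW\to W$ is $\beta,\nu,\mu,\omega$. Here $\mu$ acts on $\bar P$ and the input copy of $W$, so it commutes with $\nu$. The sequence $\beta,\mu,\nu,\omega$ is the identity by (C1) and (C2). ∎

## 5. Proof of Theorem A

We use only (F) and (G), so the theorem also holds for weak adjoints. We will need this in Section 6. By mirror symmetry, it suffices to show that $\langle fg\rangle$ is finite and that $u$ has trace $\operatorname{tr}(w)$.

Put $P=fg$ and $Q=gf$.

### Step 1. The object $\langle fg\rangle$ is finite

Apply Lemma 4 with $X,Y$ empty, $y=f$, $z=g$, and $\sigma,\tau$ identities. This presents the identity of $\langle fg\rangle=\langle P\rangle=\langle Q\rangle$. By Lemma 1(3), the trace of any endomorphism $\psi$ of this object is

$$\mathbf 1\xrightarrow{\beta}\langle\bar Pf\diamond\bullet\, g\rangle\xrightarrow{\nu}\langle Q\rangle\langle\bar Pf\bar Qg\rangle\xrightarrow{\psi\otimes1}\langle P\rangle\langle\bar Pf\bar Qg\rangle\xrightarrow{\mu}\langle gf\bar Q\rangle\xrightarrow{\omega}\mathbf 1.\tag{1}$$

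### Step 2. A factorization of $u$

Define the mates

$$\xi=(r\alpha)(\eta g)\colon g\to rgf,\qquad \gamma=(rg\epsilon)(\xi r)\colon gr\to rg .$$

By (F) and interchange,

$$(\gamma f)(g\eta)=\xi,\qquad (\epsilon gf)(f\xi)=\alpha.\tag{2}$$

Consider the maps

$$\langle g\rangle\xrightarrow{\ s\ }\langle fgr\rangle\xrightarrow{\ m\ }\langle frg\rangle\xrightarrow{\ t\ }\langle g\rangle$$

given by $\eta$, $\gamma$ and $\epsilon$ respectively. The first identity in (2) gives $ms=\langle\xi\rangle$. Hence $u=tms$.

The map $m$ has a presentation $\tilde m$. Indeed, it is the map of Lemma 4 for

$$X=Y=r,\qquad y=f,\qquad z=gf,\qquad \sigma=f\xi,\qquad \tau=g\epsilon f.$$

Put $e=st\colon\langle frg\rangle\to\langle fgr\rangle$. We will construct a presentation $\tilde e$ such that

$$T(\tilde e,m)=\operatorname{tr}(w).\tag{3}$$

This suffices. By parts (1) and (2) of Lemma 1, the map $u=tms$ has trace $T(\tilde m,e)=T(\tilde e,m)$.

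### Step 3. A presentation of $e$

Define

$$
\begin{aligned}
\eta''&=(g\eta'h)\eta'\colon1\to gghh, &\qquad \epsilon''&=\epsilon'(h\epsilon'g)\colon hhgg\to1,\\
\hat\eta&=g\eta g\colon gg\to grP, & \hat\epsilon&=g\epsilon g\colon Qrg\to gg .
\end{aligned}
$$

Two applications of (G) give

$$(gg\epsilon'')(\eta''gg)=\mathrm{id}_{gg}.\tag{4}$$

Let $Z=\langle hhg\rangle$. Define $\iota$ to be

$$\mathbf 1\xrightarrow{\beta}\langle\bar Pf_0g_0\rangle\xrightarrow{\eta''}\langle\bar Pf_0\,gghh\,g_0\rangle\xrightarrow{\hat\eta}\langle\bar Pf_0\,grP\,hh\,g_0\rangle\xrightarrow{\mu}\langle f_0gr\rangle\langle hhg_0\rangle .$$

Define $\pi$ to be

$$
\begin{aligned}
\langle g_0hh\,\bullet\rangle\langle r_1g_1f_1\diamond\rangle
&\xrightarrow{\nu}\langle g_0\,hh\,Qr_1g_1\,f_1\bar Q\rangle
\xrightarrow{\hat\epsilon}\langle g_0\,hhgg_1\,f_1\bar Q\rangle\\
&\xrightarrow{\epsilon''}\langle g_0f_1\bar Q\rangle\xrightarrow{\omega}\mathbf 1 .
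\end{aligned}
$$

We claim that $\tilde e=(Z,\iota,\pi)$ presents $e$. The map $(1\otimes\pi)(\iota\otimes1)$ is the sequence

$$\beta,\ \eta'',\ \hat\eta,\ \mu,\ \nu,\ \hat\epsilon,\ \epsilon'',\ \omega$$

applied to $\langle r_1g_1f_1\rangle$.

The mark $\bullet$ lies immediately before $g_0$, and $\diamond$ lies immediately after $f_1$. Both positions exist as soon as $\beta$ has been performed. The moves $\hat\eta,\mu$ involve only $\bar P$ and the pair $gg$ created by $\eta''$, so they are disjoint from $\nu,\hat\epsilon,\epsilon''$. By interchange we may therefore use the order

$$\beta,\ \nu,\ \hat\epsilon,\ \eta'',\ \epsilon'',\ \hat\eta,\ \mu,\ \omega .$$

Now $\eta'',\epsilon''$ cancel by (4). Write $g_2f_2$ for the copy of $Q$ created by $\nu$. What remains is

$$
\begin{aligned}
\langle r_1g_1f_1\rangle
&\xrightarrow{\beta,\nu}\langle\bar Pf_0\,g_2f_2\,r_1g_1f_1\,\bar Qg_0\rangle
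\xrightarrow{\epsilon,\eta}\langle\bar Pf_0\,g_2\,r_3f_3\,g_1f_1\,\bar Qg_0\rangle\\
&\xrightarrow{\mu}\langle f_0g_2r_3\rangle\langle g_0f_1\bar Q\rangle
\xrightarrow{\omega}\langle f_0g_2r_3\rangle .
\end{aligned}
$$

Here $\epsilon$ removes $f_2r_1$. The move $\eta$ inserts $r_3f_3$ immediately before $g_1$, a position that exists from the start. The move $\mu$ acts on $f_3g_1$ and $\bar P$.

Thus $\eta,\mu$ are disjoint from $\nu,\epsilon$, and $\omega$ is disjoint from $\epsilon$. Reordering once more gives

$$
\begin{aligned}
\langle r_1g_1f_1\rangle
&\xrightarrow{\eta}\langle r_1r_3\,f_3g_1\,f_1\rangle
\xrightarrow{\beta,\mu}\langle r_1r_3f_0\bullet g_0f_1\diamond\rangle\\
&\xrightarrow{\nu,\omega}\langle r_1r_3f_0\,g_2f_2\rangle
\xrightarrow{\epsilon}\langle r_3f_0g_2\rangle .
\end{aligned}
$$

The two middle arrows are identities by (C1) and (C2). The remaining moves $\eta$ and $\epsilon$ are disjoint, and their composite is $st=e$. This proves the claim.

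### Step 4. Proof of (3)

The scalar $T(\tilde e,m)$ is the sequence

$$\beta,\ \eta'',\ \hat\eta,\ \mu,\ \gamma,\ \nu,\ \hat\epsilon,\ \epsilon'',\ \omega .$$

This time $\pi$ receives the word $\langle f_0rg\rangle$ produced by $\gamma$. So $\diamond$ lies immediately after $f_0$, while $\bullet$ still lies immediately before $g_0$.

Both marks are therefore present in $\langle\bar Pf_0\diamond\bullet\,g_0\rangle$ directly after $\beta$, and $\eta''$ is inserted between them. Hence $\nu$ can be performed directly after $\beta$.

The move $\mu$ acts on $\bar P$ and on the copy of $P$ created by $\hat\eta$. It is disjoint from $\gamma,\nu,\hat\epsilon,\epsilon''$, so it can be postponed until just before $\omega$. We obtain the order

$$\beta,\ \nu,\ (\eta'',\ \hat\eta,\ \gamma,\ \hat\epsilon,\ \epsilon''),\ \mu,\ \omega .$$

This is the composite (1), with $\psi$ equal to

$$
\begin{aligned}
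\langle Q\rangle=\langle g_2f_2\rangle
&\xrightarrow{\eta''}\langle g_3g_4h_4h_3\,g_2f_2\rangle
\xrightarrow{\hat\eta,\gamma}\langle r\,g_5f_5\,g_4h_4h_3\,g_2f_2\rangle\\
&\xrightarrow{\epsilon}\langle g_5f_5\,g_4h_4h_3\,g_2\rangle
\xrightarrow{\epsilon''}\langle f_5g_4\rangle=\langle P\rangle .
\end{aligned}
$$

By the first identity in (2), the second arrow applies $\xi$ to $g_3$. By the second identity in (2), the second and third arrows together apply $\alpha$ to the cyclic subword $f_2g_3$. Expanding $\eta''$ and $\epsilon''$ and using interchange, $\psi$ becomes the following sequence:

1. create $g_3h_3$, then remove $h_3g_2$;
2. apply $\alpha\colon f_2g_3\to g_5f_5$;
3. create $g_4h_4$, then remove $h_4g_5$.

The first and third items are identities by (G). Hence $\psi=w$. This proves (3) and completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

The object $\langle W\rangle$ is finite by Lemma 5. So $w$ has trace $\lambda$ by Lemma 1(4). By mirror symmetry, it remains to treat $u$.

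Suppose $f\dashv r$, and put

$$a'=(ra)(\eta g)\colon g\to rW,\qquad b'=(g\epsilon)(br)\colon Wr\to g,\qquad c=a'b'\colon Wr\to rW .$$

The 1-cell $W$ has a weak right adjoint by Lemma 5, and $r$ has the left adjoint $f$. By Lemma 3, $Wr$ is smooth and $rW$ is proper. So Theorem A, in the form proved in Section 5, applies to $(W,r,c)$. It shows that $\langle Wr\rangle$ is finite and that $\operatorname{tr}(v_c)=\operatorname{tr}(w_c)$, where

$$
\begin{aligned}
v_c&\colon\ \langle W\rangle\xrightarrow{\eta}\langle Wrf\rangle\xrightarrow{b'}\langle gf\rangle=\langle fg\rangle\xrightarrow{a'}\langle frW\rangle\xrightarrow{\epsilon}\langle W\rangle,\\
w_c&\colon\ \langle Wr\rangle\xrightarrow{b'}\langle g\rangle\xrightarrow{a'}\langle rW\rangle=\langle Wr\rangle .
\end{aligned}
$$

By (F), we have $(b'f)(W\eta)=b$ and $(\epsilon W)(fa')=a$. Hence $\operatorname{tr}(v_c)=\lambda$.

On the other hand, $u$ is the composite

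$$\langle g\rangle\xrightarrow{a'}\langle rW\rangle=\langle Wr\rangle\xrightarrow{b'}\langle g\rangle .$$

By Lemma 1(4), it has trace $\operatorname{tr}(w_c)=\lambda$. ∎

## 7. Lefschetz theorems over arbitrary algebras

Let $k$ be a field or the sphere spectrum, and let $A$ be a dg $k$-algebra or a ring spectrum, respectively. Put $A^e=A\otimes_kA^{\mathrm{op}}$. All tensor products are derived. Write $HH_*$ for Hochschild homology in the first case, and for the rational homology of $THH$ in the second. Equalities of traces take place in $k$ or in $\mathbb Q$, respectively.

**Corollary C.** *Let $A$ be arbitrary.*

1. *Let $M,N$ be $A$-bimodules, with $M$ perfect as a left module and $N$ perfect as a right module. Let $\alpha\colon M\otimes_AN\to N\otimes_AM$ be a map in the derived category of bimodules. Assume one of the following:*

   * *$M\otimes_AN$ is perfect over $A^e$, and $N\otimes_AM$ is perfect over $k$;*
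   * *$\alpha$ factors through a bimodule that is perfect over both $A^e$ and $k$.*

   *Then the induced endomorphisms of $HH_*(A;N)$, $HH_*(A;M)$ and $HH_*(A;M\otimes_AN)$ have finite rank and the same supertrace.*

2. *Let $M$ be a bimodule that is perfect over both $A^e$ and $k$. Then $M$ is perfect as a left module, and the endomorphism $M_*$ of $HH_*(A)$ induced by $M\otimes_A-$ has finite rank. For all $n\ge1$, the space $HH_*(A;M^{\otimes_An})$ is finite-dimensional and*

$$\operatorname{str}\big(M_*^n\mid HH_*(A)\big)=\sum_i(-1)^i\dim HH_i(A;M^{\otimes_An}).$$

*Proof.* Use the symmetric monoidal Morita bicategory [CP], in which a 1-cell $A\to B$ is a $B$–$A$-bimodule. Every object is dualizable, and the shadow is (topological) Hochschild homology.

A $B$–$A$-bimodule has a right adjoint exactly when it is perfect over $B$. It has a left adjoint exactly when it is perfect over $A$. So "smooth" means perfect over $A^e$, and "proper" means perfect over $k$.

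Homology with field coefficients is a strong symmetric monoidal functor to graded vector spaces. It therefore preserves presentations and their traces. Part (1) now follows from Theorems A and B.

In (2), Lemma 5 and the splitting of idempotents show that $M$ is a left adjoint. By Lemma 3, $f=M^{\otimes_An}$ is smooth and proper. Apply Theorem A with $g=1$ and $\alpha=\mathrm{id}$. Then $w$ is the identity of $\langle f\rangle$. Also $u=M_*^n$, because bicategorical traces respect composition [PS, 7.5]. ∎

The corresponding results of [L, CT, Po, CP] assume that $A$ itself is perfect over both $A^e$ and $k$. The following examples lie outside that hypothesis.

**Free loop spaces.** Let $X$ be a finite connected complex and $A=\mathbb S[\Omega X]$, so that $THH(A)\simeq\Sigma^\infty_+LX$. The cells of $X$ give a finite cell structure on the diagonal bimodule, so $1_A$ is smooth. By the remark after Lemma 3, part (2) applies to every bimodule whose underlying spectrum is finite. It gives a Lefschetz formula on $H_*(LX;\mathbb Q)$, which is usually infinite-dimensional.

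**Modular representations.** Let $G$ be a finite group whose order is divisible by the characteristic of $k$, and let $A=kG$. For finite-dimensional representations $U,V$, take $f=U\otimes_k-$ and $g=V\otimes_k-$. The bimodule representing $fg$ is $\operatorname{Ind}_G^{G\times G}(U\otimes V)$. So part (1) applies to every $\alpha$ as soon as $U\otimes V$ is projective.

This can happen when none of $1_A,f,g$ is smooth. For example, take $G=C_p\times C_p$, and let $U,V$ be the regular representations of the two factors.

## 8. Neither hypothesis can be dropped

**Proposition D.** *Theorem A becomes false if either "$fg$ is smooth" or "$gf$ is proper" is omitted. This is so even if $f,g,\alpha$ are invertible and $\langle f\rangle,\langle g\rangle,\langle fg\rangle$ are dualizable.*

*Proof.* Let $A=\mathbb C\langle x,y\rangle/(yx-xy-1)$ be the Weyl algebra, regarded as an object of the Morita bicategory $\mathcal B$.

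The Koszul resolution on the commuting elements $x\otimes1-1\otimes x$ and $y\otimes1-1\otimes y$ shows that $A$ is perfect over $A^e$. For an ordinary bimodule $M$, it identifies $\langle M\rangle$ with the Koszul complex of the two operators

$$m\mapsto xm-mx,\qquad m\mapsto ym-my .$$

For $M=A$, with basis $x^iy^j$, these operators are the two partial derivatives up to sign. By the Poincaré lemma, $\langle1_A\rangle\simeq\mathbb C[2]$.

Let $f$ be the invertible bimodule obtained from $A$ by twisting the right action by the automorphism $x\mapsto x+1$, $y\mapsto y$. The first operator becomes $\operatorname{ad}_x-1$. This is invertible because $\operatorname{ad}_x$ is locally nilpotent. Hence $\langle f\rangle=0$.

Take $g=1_A$ and $\alpha=\mathrm{id}$. Then $fg$ is smooth. The map $u$ is a composite of isomorphisms, so it is an automorphism of $\mathbb C[2]$. The maps $v$ and $w$ act on the zero object. Therefore

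$$\operatorname{tr}(u)\ne0=\operatorname{tr}(v)=\operatorname{tr}(w).$$

So properness of $gf$ cannot be omitted.

Now take the same $A,f,g$ and the identity 2-cell in $\mathcal B^{\mathrm{co}}$, the bicategory with 2-cells reversed. Reversing 2-cells exchanges left and right adjoints. So a bimodule is proper in $\mathcal B^{\mathrm{co}}$ exactly when it is perfect over $A^e$, and in particular $gf$ is proper there.

Again $u$ is an automorphism of an invertible object, while $v$ and $w$ act on the zero object. So smoothness of $fg$ cannot be omitted either. ∎

## References

[BZN] D. Ben-Zvi and D. Nadler, *Secondary traces*, arXiv:1305.7177.

[CP] J. A. Campbell and K. Ponto, *Iterated traces in 2-categories and Lefschetz theorems*, Algebr. Geom. Topol. 22 (2022), 815–879; arXiv:1908.07497.

[CP2] J. A. Campbell and K. Ponto, *Riemann–Roch theorems in monoidal 2-categories*, arXiv:2203.04351.

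[CT] D.-C. Cisinski and G. Tabuada, *Lefschetz and Hirzebruch–Riemann–Roch formulas via noncommutative motives*, J. Noncommut. Geom. 8 (2014), 1171–1190.

[GO] N. Gurski and A. M. Osorno, *Infinite loop spaces, and coherence for symmetric monoidal bicategories*, Adv. Math. 246 (2013); arXiv:1210.1174.

[GRV] D. Gaitsgory, N. Rozenblyum and Y. Varshavsky, *Applications of (higher) categorical trace II: Deligne–Lusztig theory*, arXiv:2603.26957.

[L] V. A. Lunts, *Lefschetz fixed point theorems for Fourier–Mukai functors and DG algebras*, arXiv:1102.2884.

[Po] A. Polishchuk, *Lefschetz type formulas for dg-categories*, arXiv:1111.0728.

[PS] K. Ponto and M. Shulman, *Shadows and traces in bicategories*, J. Homotopy Relat. Struct. 8 (2013).

[Ps] P. Pstrągowski, *On dualizable objects in monoidal bicategories, framed surfaces and the Cobordism Hypothesis*, arXiv:1411.6691.

[Sh] D. Shklyarov, *Hirzebruch–Riemann–Roch theorem for DG algebras*, arXiv:0710.1937.

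[ST] S. Stolz and P. Teichner, *Traces in monoidal categories*, arXiv:1010.4527.
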